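# Counting gaps: an elementary proof of the dichotomy law for β-transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coons, Hussain and Wang proved a zero–full law for the Hausdorff measure of shrinking target sets of the β-transformation. We give a short proof from first principles. If the law failed, Baire's theorem would give a compact set of positive length that avoids the interiors of all late targets and has few long gaps. Counting cylinders shows that such a set has many long gaps. The proof uses no mixing, no divergence Borel–Cantelli lemma and no mass transference principle. It also gives the doubly metric version of the law, whose original statement we correct.

## 1. Introduction

Fix $\beta>1$ and let $Tx=\beta x \bmod 1$ on $[0,1]$. For $\Psi:\mathbb N\to(0,\infty)$ and $y\in[0,1]$, put

$$W_y=\{x\in[0,1]: |T^nx-y|<\Psi(n)\text{ for infinitely many }n\},\qquad r_n=\frac{\Psi(n)}{\beta^{n}}.$$

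A *dimension function* is a non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(r)\to0$ as $r\to0$. We set $f(0)=0$. The Hausdorff measure $\mathcal H^f(A)$ is the limit, as $\delta\to0$, of the infimum of $\sum f(\operatorname{diam}A_i)$ over countable covers of $A$ by sets of diameter at most $\delta$. We write $|A|$ for the Lebesgue measure of $A\subset\mathbb R$.

**Theorem 1** (Coons–Hussain–Wang [5, Theorem 1]). *Let $f$ be a dimension function such that $f(r)/r$ is monotonic. For all $\beta>1$, $y\in[0,1]$ and $\Psi:\mathbb N\to(0,\infty)$,*

$$\mathcal H^f(W_y)=\begin{cases}0&\text{if }\sum_n\beta^nf(r_n)<\infty,\\[2pt] \mathcal H^f([0,1])&\text{if }\sum_n\beta^nf(r_n)=\infty.\end{cases}$$

We do not assume that $\Psi$ is monotonic or tends to $0$. In the setting of [5], $\Psi(n)\to0$ and $f$ need only increase on some interval $[0,\rho]$. That case is included: replacing $f(r)$ by $rf(\rho)/\rho$ for $r>\rho$ changes neither $\mathcal H^f$ nor the convergence of the series.

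### Previous proofs

The convergence half is a routine covering argument. I know of two proofs of the divergence half.

* The proof in [5] starts from Philipp's dynamical Borel–Cantelli theorem [10], which gives the case $f(r)=r$ and rests on quantitative mixing and a second-moment argument. It then applies a one-sided variant of the Beresnevich–Velani mass transference principle [1], which is proved by a Cantor set construction.
* He [9, Theorem 1.4(1)] proves the theorem with $y$ replaced by a Lipschitz function of $x$. He uses the theory of full cylinders to obtain a Hausdorff content bound, and then applies his mass transference and large intersection theorems from [8].

Eriksson-Bique [6] and He [8] gave simpler proofs of the mass transference principle itself. Substituting them into [5] still leaves two substantial theorems to prove.

### What is new

Section 2 proves Theorem 1 in full. Beyond the basic properties of Lebesgue and Hausdorff measure, **its only external ingredient is the Baire category theorem for a compact subset of $\mathbb R$**. One count of gaps replaces both the Lebesgue theory and the transference step. We never estimate the overlap of targets at different times, and we construct no Cantor set or mass distribution. Philipp's zero–one law comes out as the case $f(r)=r$. To my knowledge this proof is new.

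Section 3 derives the doubly metric law [5, Theorem 2] from the same argument. As printed, that theorem omits a hypothesis used in its proof, and it is false without it. We prove a criterion that needs no additional hypothesis.

Several ingredients are classical, and we reprove them where needed. The cylinder count (2) is Rényi's [11]. Appending zeros to a word to get a full cylinder, which is what (3) does, is standard; see [4, 9]. Relating Hausdorff measure to the gaps of a compact set goes back to Besicovitch and Taylor [3]. Exploiting the openness of the approximating sets is in the spirit of Falconer [7] and of [6, 8].

## 2. Proof of Theorem 1

Put $C=\beta/(\beta-1)$ and
$$E_n=\{x\in[0,1):|T^nx-y|<\Psi(n)\}.$$
Thus $W_y$ is $\limsup E_n$, possibly together with the point $1$.

### 2.1. Cylinders

Define partitions $\mathcal P_n$ of $[0,1)$ into half-open intervals as follows. Let $\mathcal P_0=\{[0,1)\}$. Obtain $\mathcal P_{n+1}$ by cutting each $[a,b)\in\mathcal P_n$ at those points $a+j\beta^{-n-1}$, $j=1,2,\dots$, that lie in $(a,b)$. Members of $\mathcal P_n$ have length at most $\beta^{-n}$, and

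$$T^nx=\beta^n(x-a)\qquad\text{for }x\in[a,b)\in\mathcal P_n. \tag{1}$$

This follows by induction, since $\lfloor\beta T^nx\rfloor=j$ on the piece that starts at $a+j\beta^{-n-1}$.

An interval $I\in\mathcal P_n$ receives at most $\beta^{n+1}|I|$ cuts. So $\#\mathcal P_{n+1}\le\#\mathcal P_n+\beta^{n+1}$, and

$$\#\mathcal P_n\le1+\beta+\dots+\beta^n\le C\beta^n. \tag{2}$$

Finally, let $m\le n$ and $\Psi(n)\le1$. Then

$$I\in\mathcal P_m,\quad |I|\ge\beta^{-n}\quad\Longrightarrow\quad I\cap E_n\text{ contains an open interval of length }r_n. \tag{3}$$

Indeed, if $I=[a,b)$, then its leftmost piece in $\mathcal P_n$ is $[a,a+\beta^{-n})$. By (1), $T^n$ maps this piece onto $[0,1)$ with slope $\beta^n$. The interval $(y-\Psi(n),y+\Psi(n))\cap(0,1)$ has length at least $\Psi(n)$, and (3) follows.

### 2.2. Convergence

By (1) and (2), $E_n$ is covered by at most $2C\beta^n$ intervals of length $r_n$. If $\sum\beta^nf(r_n)<\infty$, then $r_n\to0$, and

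$$\mathcal H^f(W_y)\le\lim_{N\to\infty}2C\sum_{n\ge N}\beta^nf(r_n)=0 .$$

### 2.3. The gap argument

A *gap* of a compact set $K\subset\mathbb R$ is a bounded component of $\mathbb R\setminus K$.

**Proposition.** *Let $f:(0,\infty)\to(0,\infty)$ be non-decreasing, with $f(r)/r$ non-increasing and $\sum\beta^nf(r_n)=\infty$. If countably many bounded open intervals $U_i$ cover $W_y$ and $\sum f(|U_i|)<\infty$, then $\sum|U_i|\ge1$.*

*Proof.* If $\Psi(n)>1$ infinitely often, then $W_y=[0,1]$ and we are done. So assume that $\Psi(n)\le1$ for all large $n$.

Suppose $\sum|U_i|<1$. Then the compact set $F=[0,1]\setminus\bigcup U_i$ has positive measure. Remove from $F$ every open interval with rational endpoints that meets $F$ in a null set, and call the remainder $S$. Then $S$ is compact, $|F\setminus S|=0$, and every neighbourhood of a point of $S$ meets $S$ in positive measure.

*Step 1: a piece $K$ of $S$ avoids all late targets.* Since $S$ misses $W_y$, it is the union of the closed sets
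$$S_N=S\setminus\bigcup_{n\ge N}\operatorname{int}E_n,\qquad N\geq 1.$$
By Baire's theorem, some $S_N$ contains a set $K=S\cap B$, where $B$ is a non-degenerate closed interval centred at a point of $S$. Thus $K$ is compact, $|K|>0$, and

$$K\cap\operatorname{int}E_n=\emptyset\qquad(n\ge N). \tag{4}$$

*Step 2: the gaps of $K$ have finite $f$-sum.* A gap $G$ of $K$ lies in $B\cap[0,1]$, so it misses $S$. Hence the $U_i$ cover almost all of $G$. The endpoints of $G$ belong to $F$, so every $U_i$ that meets $G$ is contained in $G$. As $f(r)/r$ is non-increasing,

$$f(|G|)\le\frac{f(|G|)}{|G|}\sum_{U_i\subset G}|U_i|\le\sum_{U_i\subset G}f(|U_i|).$$

The gaps are disjoint, so

$$\sum_Gf(|G|)\le\sum_if(|U_i|)<\infty. \tag{5}$$

*Step 3: $K$ has many long gaps.* Fix $k\in\mathbb N$ with $C\beta^{-k}\le|K|/2$, and let $n$ be large. By (2), the members of $\mathcal P_{n-k}$ shorter than $\beta^{-n}$ have total length at most $C\beta^{-k}\le|K|/2$. List the other members that meet $K$ from left to right as $I_1,\dots,I_M$. They cover at least half the measure of $K$, and each has length at most $\beta^{-(n-k)}$. So
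$$M\ge\tfrac12|K|\beta^{n-k}.$$

By (3) and (4), each $I_j$ contains an open interval $J_j$ of length $r_n$ that misses $K$. For even $j<M$, the interval $J_j$ lies between a point of $K\cap I_{j-1}$ and a point of $K\cap I_{j+1}$. These $J_j$ therefore lie in distinct gaps of $K$, and there are at least $M/2-1$ of them. With $c=|K|\beta^{-k}/5$, we conclude that for some $n_0$ and all $n\ge n_0$,

$$K\text{ has at least }q_n:=\lfloor c\beta^n\rfloor\text{ gaps of length at least }r_n. \tag{6}$$

*Step 4: the contradiction.* For $n=n_0,n_0+1,\dots$ in turn, select $q_n-q_{n-1}$ gaps of length at least $r_n$ that have not been selected before. This is possible by (6), because at most $q_{n-1}$ gaps were selected earlier. Since $f$ is non-decreasing and $q_n-q_{n-1}\sim c(1-\beta^{-1})\beta^n$,

$$\sum_Gf(|G|)\ge\sum_{n\ge n_0}(q_n-q_{n-1})f(r_n)=\infty .$$

This contradicts (5). ∎

### 2.4. Divergence

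Let $f$ be as in Theorem 1, with $\sum\beta^nf(r_n)=\infty$. Put $L=\lim_{r\to0}f(r)/r\in[0,\infty]$.

*Case $L<\infty$.* On $[0,1]$, the measure $\mathcal H^f$ is $L$ times Lebesgue measure. Also $\sum\Psi(n)=\infty$, since otherwise $r_n\to0$ and the terms $\beta^nf(r_n)=O(\Psi(n))$ would be summable. The Proposition, applied to the function $r\mapsto r$, gives $|W_y|=1$. Hence $\mathcal H^f(W_y)=L=\mathcal H^f([0,1])$.

*Case $L=\infty$.* Now $f(r)/r$ is non-increasing, so $f(2r)\le2f(r)$. Suppose that $\mathcal H^f(W_y)<A<\infty$. For each $\delta>0$, the set $W_y$ then has a cover by open intervals with $|U_i|\le\delta$ and $\sum f(|U_i|)\le2A$. To get one, take a cover by sets of diameter at most $\delta/2$ with $f$-sum less than $A$, and enlarge each set to an open interval of twice its diameter. Single points can be enlarged at arbitrarily small total cost.

The Proposition gives

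$$1\le\sum_i|U_i|\le\frac{\delta}{f(\delta)}\sum_if(|U_i|)\le\frac{2A\delta}{f(\delta)} .$$

The right side tends to $0$ with $\delta$, a contradiction. So $\mathcal H^f(W_y)=\infty=\mathcal H^f([0,1])$. This completes the proof of Theorem 1. ∎

## 3. The doubly metric law

Let $W=\{(x,y)\in[0,1]^2:x\in W_y\}$. If $\Psi(n)>1$ infinitely often, then $W$ is the whole square. Finitely many values of $\Psi$ do not affect $W$, so we assume $\Psi\le1$. For a dimension function $g$, put

$$g_*(r)=\inf_{r\le s\le1}\frac{g(s)}{s}\qquad(0<r\le1).$$

Note that $0<g(r)\le g_*(r)\le g(r)/r$.

**Theorem 2.** *Let $g$ be a dimension function such that $g(r)/r^2$ is monotonic. Then*

$$\mathcal H^g(W)=\begin{cases}0&\text{if }\sum_n\beta^ng_*(r_n)<\infty,\\[2pt] \mathcal H^g([0,1]^2)&\text{if }\sum_n\beta^ng_*(r_n)=\infty.\end{cases}$$

Theorem 2 of [5] is stated with the series

$$\sum_n g\!\left(\frac{\Psi(n)}{\beta^n}\right)\frac{\beta^{2n}}{\Psi(n)}=\sum_n\beta^n\frac{g(r_n)}{r_n}. \tag{7}$$

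Its proof applies Theorem 1 to $g(r)/r$, and so assumes that this is a dimension function. In that case $g_*(r)=g(r)/r$ for small $r$, and the two statements coincide. They also coincide when $\liminf_{r\to0}g(r)/r>0$, since both series then diverge. The example after the proof shows that (7) is not the right series in general.

*Proof of convergence.* Choose $s_n\in[r_n,1]$ with $g(s_n)/s_n\le2g_*(r_n)$. Then $g(s_n)\to0$, so $s_n\to0$. Split the range $[0,1]$ of $y$ into at most $2/s_n$ intervals of length at most $s_n$. This covers the edge $\{1\}\times[0,1]$ with $g$-sum at most $4g_*(r_n)$, which tends to $0$. So that edge is $\mathcal H^g$-null.

For $x\in[a,b)\in\mathcal P_n$, the inequality $|T^nx-y|<\Psi(n)$ reads $|x-a-\beta^{-n}y|<r_n$. For each of our $y$-intervals, its solutions lie in a $3s_n\times s_n$ rectangle, hence in $12$ squares of side $s_n/2$. By (2), all solutions at time $n$ with $x<1$ are covered by sets of diameter less than $s_n$ whose $g$-sum is at most
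$$C\beta^n\cdot\frac2{s_n}\cdot12\,g(s_n)\le48C\beta^ng_*(r_n).$$
Summing over $n\ge N$ and letting $N\to\infty$ gives $\mathcal H^g(W)=0$.

*Proof of divergence.* Put $L=\lim_{r\to0}g(r)/r^2$.

If $L<\infty$, then $\mathcal H^g$ is a constant multiple of planar Lebesgue measure. Moreover $\beta^ng_*(r_n)=O(\Psi(n))$, so $\sum\Psi(n)=\infty$. Theorem 1 gives $|W_y|=1$ for every $y$, and Fubini's theorem finishes this case.

Let $L=\infty$, so that $g(r)/r^2$ is non-increasing. Put $f=g_*$ on $(0,1]$ and $f=g(1)$ on $(1,\infty)$. Then $f$ is non-decreasing. To see that $f(r)/r$ is non-increasing, let $r<t\le1$ and $s\in[r,1]$. If $s\ge t$, then $g(s)/s\ge f(t)$. If $s<t$, then $g(s)/s\ge s\,g(t)/t^2\ge(r/t)f(t)$. Hence $f(r)\ge(r/t)f(t)$, and the Proposition applies to $f$.

We now integrate over slices, as in the standard slicing lemma (see [2]). Suppose $\mathcal H^g(W)<A<\infty$, and let $0<\delta\le1$. As in §2.4, now using $g(2r)\le4g(r)$, cover $W$ by open squares $U_i\times V_i$ of side $d_i\le\delta$ with $\sum g(d_i)\le4A$. Then

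$$\int_0^1\sum_{i:\,y\in V_i}f(d_i)\,dy\le\sum_id_if(d_i)\le\sum_ig(d_i)<\infty .$$

The intervals $U_i$ with $y\in V_i$ cover $W_y$. So the Proposition gives $\sum_{i:\,y\in V_i}d_i\ge1$ for almost every $y\in[0,1]$. Integrating in $y$,

$$1\le\sum_id_i^2\le\frac{4A\delta^2}{g(\delta)} .$$

This is false for small $\delta$. Hence $\mathcal H^g(W)=\infty=\mathcal H^g([0,1]^2)$. ∎

**Example.** Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and piecewise linear, with $\phi(0)=0$ and slopes alternately $2$ and $1/2$. Take the pieces so long that $t-\phi(t)$ is unbounded both above and below. Define $g(e^{-t})=e^{-\phi(t)}$ for $t\ge0$, and $g(r)=r^2$ for $r>1$.

Then $g$ is a continuous, strictly increasing dimension function, and $g(r)/r^2$ increases to $\infty$ as $r\downarrow0$. Thus $\mathcal H^g([0,1]^2)=\infty$. As $r\to0$, the ratio $g(r)/r$ has lower limit $0$ and upper limit $\infty$. So we can choose $0<r_n<s_n\le\beta^{-2n}$ with
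$$g(s_n)/s_n\le\beta^{-2n},\qquad g(r_n)/r_n\ge1 .$$
Put $\Psi(n)=\beta^nr_n$, which tends to $0$. The series (7) diverges. But $g_*(r_n)\le\beta^{-2n}$, so $\mathcal H^g(W)=0$ by Theorem 2.

## 4. Remarks

**Moving and Lipschitz targets.** The same proof gives Theorem 1 with $y$ replaced by $h_n(x)$, where the maps $h_n:[0,1]\to[0,1]$ have a common Lipschitz constant. This covers recurrence, $h_n(x)=x$, and the one-dimensional dichotomy of [9].

Indeed, let $n$ be large and $[a,b)\in\mathcal P_n$. The function $u(x)=\beta^n(x-a)-h_n(x)$ has all its difference quotients in $[\beta^n/2,\,2\beta^n]$. So $E_n\cap[a,b)$ has diameter at most $4r_n$, which suffices for §2.2. If $b-a=\beta^{-n}$, then $u(a)\le0\le u(b)$, so $u$ has a zero in $[a,b]$. When $\Psi(n)\le1$, an open interval of length $r_n/2$ on one side of this zero lies in $E_n\cap[a,b)$. Thus (3) and (6) hold with $r_n/2$ in place of $r_n$. Step 4 is unaffected, since $f(r_n/2)\ge f(r_n)/2$ there.

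**Scope.** The gap argument uses the order of the real line, and does not replace mass transference in higher dimensions. It proves Philipp's zero–one law for $W_y$, but not his asymptotic formula for the number of visits to the targets.
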